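\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{Covering $2$-connected $3$-regular graphs with few paths: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The path cover number $p(G)$ is the least number of disjoint paths needed to cover
the vertices of a graph $G$. Settling a conjecture of Reed, Yu proved that
$p(G)\le n/10$ when $G$ is $2$-connected and $3$-regular with $n\ge 10$ vertices.
We give a short proof of this theorem. After removing short cycles, we build the
paths greedily from disjoint cycles and charge five units of weight to each path.

\noindent{\bf AMS subject class:} 05C38, 05C70
\end{abstract}

\section{Introduction}

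Disjoint paths of a graph $G$ form a {\em path cover} if every vertex lies on one
of them; a single vertex counts as a path. The least size of a path cover is the
{\em path cover number} $p(G)$. Thus $p(G)=1$ means that $G$ has a hamiltonian path.

The parameter goes back to Ore~\cite{O61}. For $k$-regular graphs on $n$ vertices,
Magnant and Martin~\cite{MM09} conjectured the bound $n/(k+1)$ and proved it for
$k\le 5$. Connectivity allows much better bounds when $k=3$. Reed~\cite{R96} covered
every connected $3$-regular graph with $\lceil n/9\rceil$ paths, and conjectured that
$\lceil n/10\rceil$ paths are enough in the $2$-connected case. Yu~\cite{Y18} proved
the conjecture in the following stronger form.

\begin{thm}[Yu~\cite{Y18}]\label{main}
If $G$ is a $2$-connected $3$-regular graph on $n\ge 10$ vertices, then $p(G)\le n/10$.
\end{thm}

Yu also constructed such graphs that need $n/14$ paths. Goedgebeur, Ozeki,
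Van Cleemput and Wiener~\cite{GOVW19} later used Theorem~\ref{main} to find spanning
trees with few leaves.

The proof in~\cite{Y18} chooses a path cover by seven successive extremal conditions,
and then verifies a discharging rule through a long case analysis. In this article we
give a short proof. Its only outside ingredients are Edmonds' description of the
perfect matching polytope and the fact that the Petersen graph is not hamiltonian.

It is convenient to allow vertices of degree $2$. A graph is {\em subcubic} if its
maximum degree is at most $3$. Let $n_i(G)$ be the number of vertices of degree $i$,
and put
\[ f(G)=n_3(G)+4n_2(G). \]
A vertex of degree $2$ counts four times because it stands for a copy of $K_4^-$
(that is, $K_4$ minus an edge). We prove the theorem in the following form.

\begin{thm}\label{subcubic}
If $G$ is a $2$-connected subcubic graph, then $p(G)\le\max\{1,\,f(G)/10\}$.
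\end{thm}

Several of our tools come from earlier work. Comparing weights on paths with the order
of the graph is the plan of~\cite{Y18}, and triangles were already contracted
in~\cite{R96,Y18}. The framework is closest to that of Dvo\v r\'ak, Kr\'al' and
Mohar~\cite{DKM17} for the graphic TSP. They pass to subcubic graphs, reduce short
cycles, and use spanning subgraphs with degrees $0$ and $2$, which are called even
covers in~\cite{WYY23}. Our Lemma~\ref{square} adapts one of their reductions together
with its connectivity argument, a case of Fleischner's splitting lemma~\cite{F76}. The
use of Edmonds' theorem in Lemma~\ref{cover} is standard in that area;
see~\cite{BSSS14,MS16}. The Petersen graph minus an edge appears in an example of
Reed~\cite{R96}. What we add is the greedy cover and its count in
Sections~\ref{greedy} and~\ref{counting}, and the reduction of the path cover problem
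to girth five.

Graphs are simple unless they are called multigraphs. A {\em $k$-cycle} is a cycle
with $k$ vertices. An edge {\em leaves} a vertex set $X$ if exactly one of its ends is
in $X$. We often use that a subcubic graph with at least three vertices is
$2$-connected if and only if it is $2$-edge-connected.

\section{Sketch of the proof of Theorem~\ref{main}}

Suppose first that $G$ is $3$-regular with girth at least $5$. Take a $2$-factor $F$
with as few cycles as possible. The other $n/2$ edges form a perfect matching $M$.
Choose a longest path that runs around some cycles of $F$ one after another, delete its
vertices, and repeat. Give each edge of $M$ to the last path that it meets.

No path can be extended into a later one, so each path receives the edges of $M$ at all
of its possible endpoints. If the path covers a single cycle, these are at least five
edges. If it covers several, then its first and last cycles can each be traversed in
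two directions. This gives four possible endpoints and four edges of $M$, and an edge
linking two of the cycles is a fifth. So there are at most $(n/2)/5=n/10$ paths.

In Section~\ref{reduction} we reduce Theorem~\ref{subcubic} to girth at least $5$, at
the price of creating vertices of degree $2$. In Section~\ref{greedy} we choose $F$ so
that it misses at most a third of these vertices, and define the paths. In
Section~\ref{counting} we carry out the count.

\section{Minimal counterexamples and their short cycles}\label{reduction}

A {\em counterexample} is a $2$-connected subcubic graph that violates
Theorem~\ref{subcubic}. Suppose that one exists, and let $G$ be one with the fewest
vertices. Then $G$ has no hamiltonian path. Note that every $2$-connected subcubic
graph $G'$ with $f(G')\le f(G)$ and $p(G')\ge p(G)$ is also a counterexample.

For $X\subseteq V(G)$, let $G/X$ be obtained by identifying $X$ to one vertex and
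discarding loops and repeated edges. If the edges leaving $X$ have distinct outer ends,
then $G/X$ is still $2$-edge-connected. Call $X$ {\em passable} if it has at least two
neighbors outside $X$, and any two of them are joined by a path whose set of internal
vertices is exactly $X$.

\begin{obs}\label{lift}
If $X$ is passable, then $p(G)\le p(G/X)$.
\end{obs}

Indeed, in a path cover of $G/X$ the new vertex has at most two neighbors on its path,
and we may replace it by a spanning path of $G[X]$ that attaches to them.

\begin{lem}\label{two-cut}
There is no set $X$ with $|X|\ge 3$ such that exactly two edges leave $X$ and their
ends in $X$ are the endpoints of a spanning path of $G[X]$.
\end{lem}

\begin{proof}
Let $X$ be such a set. Suppose that the two edges have the same outer end $w$. A third
edge at $w$ would be a cut-edge, so $V(G)=X\cup\{w\}$ and $G$ is hamiltonian, which is
impossible. Hence the outer ends are distinct, $X$ is passable, and $G/X$ is
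$2$-connected. If all vertices of $X$ have degree $3$, then $|X|$ is even. So in any
case $X$ contributes at least $4$ to $f(G)$, and $G/X$ is a smaller counterexample.
\end{proof}

\begin{lem}\label{triangle}
The graph $G$ has no triangle.
\end{lem}

\begin{proof}
At least two edges leave any triangle, and by Lemma~\ref{two-cut} not exactly two. So
every vertex on a triangle has degree $3$. Let $abc$ be a triangle. Suppose that two of
its vertices, say $b$ and $c$, have a common neighbor $d\ne a$. Since $G\ne K_4$, we
have $ad\notin E(G)$, and the path $abcd$ contradicts Lemma~\ref{two-cut}. Thus
$X=\{a,b,c\}$ has three distinct outside neighbors. It is passable, and $G/X$ is a
smaller counterexample.
\end{proof}

\begin{lem}\label{square}
Every $4$-cycle of $G$ contains a vertex of degree $2$.
\end{lem}

\begin{proof}
Suppose that all vertices of $C=v_1v_2v_3v_4$ have degree $3$. By
Lemma~\ref{triangle}, each $v_i$ has a neighbor $w_i$ outside $C$, and
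$w_i\ne w_{i+1}$ (indices modulo $4$). Let $R=G-V(C)$, and form the multigraphs
\[ G_1=R+w_1w_2+w_3w_4,\qquad G_2=R+w_2w_3+w_4w_1. \]
We first show the following; the same holds for $G_2$ with the indices shifted.
\begin{quote}
$(*)$ If $G_1$ is not $2$-edge-connected, then $V(R)$ has a partition into sets
$A\ni w_1,w_2$ and $B\ni w_3,w_4$ with at most one edge of $R$ between them.
\end{quote}
Take a cut $(A,B)$ of $G_1$ with at most one edge. If one side contained $w_i$ for at
least three indices $i$, then adding $V(C)$ to that side would give a cut of $G$ of the
same size. So each side contains $w_i$ for two indices. The two new edges cannot both
cross the cut, so neither does, and $(*)$ follows.

Call $G_i$ {\em good} if it is $2$-edge-connected and at least one of its new edges
joins two vertices that are nonadjacent in $G$. We claim that $G_1$ or $G_2$ is good.
Note that $G$ is neither $K_{3,3}$ nor the cube, as these are hamiltonian.

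If $G_1$ is not good, then $R$ contains edge-disjoint paths from $w_1$ to $w_2$ and
from $w_3$ to $w_4$. This is clear if $w_1w_2,w_3w_4\in E(G)$, these edges being
distinct because $G\ne K_{3,3}$. Otherwise take $A$ and $B$ from $(*)$. At most three
edges of $G$ leave $A$, and at least two leave each component of $G[A]$. So $G[A]$ is
connected, as is $G[B]$, and the two paths exist. Both paths cross any partition
separating $w_2,w_3$ from $w_4,w_1$, so $G_2$ is $2$-edge-connected by $(*)$.

By symmetry, if neither multigraph is good, then both are $2$-edge-connected, and so
$w_iw_{i+1}\in E(G)$ for all $i$. If $w_1=w_3$, then this vertex is adjacent to
$v_1,v_3,w_2,w_4$, which forces $w_2=w_4$ and $G=K_{3,3}$. So $w_1\ne w_3$, likewise
$w_2\ne w_4$, and $G$ is the cube. This contradiction proves the claim.

After relabeling, $G_1$ is $2$-edge-connected and $w_3w_4\notin E(G)$. Subdivide the
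new edge $w_1w_2$ of $G_1$ by a vertex $z$. The result $G'$ is simple and
$2$-connected, and $f(G')=f(G)$. Consider a path cover of $G'$. If it uses $w_3w_4$,
replace this edge by $w_3v_3v_4w_4$ and replace $z$ by the path $v_1v_2$. Otherwise
replace $z$ by the path $v_1v_4v_3v_2$. In both cases an edge $zw_i$ of the cover
becomes $v_iw_i$. Hence $p(G)\le p(G')$, and $G'$ is a smaller counterexample.
\end{proof}

\begin{lem}\label{opposite}
Every $4$-cycle of $G$ has exactly two vertices of degree $3$, and they are opposite.
\end{lem}

\begin{proof}
Let $C=v_1v_2v_3v_4$ be a $4$-cycle. It has no chord, and at least two edges leave it.
By Lemmas~\ref{two-cut} and~\ref{square}, we only need to exclude the case that exactly
one vertex of $C$, say $v_4$, has degree $2$. For $i\le 3$, let $w_i$ be the neighbor
of $v_i$ outside $C$. If $w_1=w_3$, then $w_1$ has degree $2$ by Lemma~\ref{square}
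applied to $v_1v_2v_3w_1$, and $v_2w_2$ is a cut-edge. So $w_1\ne w_3$.

The set $X=\{v_1,v_4,v_3\}$ has outside neighbors $w_1,w_3,v_2$. It is passable, since
$v_2$ is adjacent to both endpoints of the path $v_1v_4v_3$. The graph $G/X$ also
arises from $G$ by contracting $C$ and subdividing the edge $v_2w_2$, so it is
$2$-connected. As $f(G/X)=f(G)-2$, it is a smaller counterexample.
\end{proof}

We remove the remaining $4$-cycles by making the graph larger.

\begin{lem}\label{girth}
If there is a counterexample, then there is one of girth at least $5$.
\end{lem}

\begin{proof}
Among the counterexamples that satisfy the conclusions of Lemmas~\ref{triangle}
and~\ref{opposite}, let $H$ have the fewest $4$-cycles. Suppose that $H$ has a
$4$-cycle $uxvy$, where $x$ and $y$ have degree $2$. Let $Y$ be the Petersen graph
minus an edge $uv$, with its other eight vertices new, and let $H'=(H-\{x,y\})\cup Y$.
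Then $H'$ is subcubic and $f(H')=f(H)$. It is $2$-connected, since we have replaced one
$2$-edge-connected subgraph by another. Every cycle using an edge of $Y$ has length at
least $5$, and the old vertices keep their degrees. So $H'$ satisfies the same two
conclusions and has fewer $4$-cycles. It remains to show that $p(H)\le p(H')$, which
contradicts the choice of $H$.

Take a path cover of $H'$. If it uses at most one of the two edges leaving $Y$, replace
its part inside $Y$ by a spanning path of the $4$-cycle, starting at $u$ or $v$ as
needed. If it uses both, then its part inside $Y$ consists of at least two paths, since
a spanning path of $Y$ from $u$ to $v$ would make the Petersen graph hamiltonian.
Replace this part by the two paths $ux$ and $vy$. In neither case do we create a cycle
or increase the number of paths.
\end{proof}

\section{Greedy path covers and their properties}\label{greedy}

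From now on, $G$ is a counterexample of girth at least $5$, and $n_i=n_i(G)$.

\begin{definition}
An {\em even cover} of $G$ is a spanning subgraph whose components are cycles and
isolated vertices. It is {\em admissible} if it has at most $n_2/3$ isolated vertices,
all of degree $2$ in $G$.
\end{definition}

We use the theorem of Edmonds~\cite{E65}: a nonnegative vector on the edges of a
multigraph is a convex combination of incidence vectors of perfect matchings if and
only if its sum over the edges at each vertex is $1$, and its sum over the edges
leaving each vertex set of odd size is at least $1$.

\begin{lem}\label{cover}
The graph $G$ has an admissible even cover.
\end{lem}

\begin{proof}
As $G$ is not a cycle, it is a subdivision of a $2$-edge-connected $3$-regular
multigraph $H$. The number of edges leaving an odd vertex set of $H$ is odd, and hence
at least $3$. By Edmonds' theorem, there is a random perfect matching of $H$ that
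contains each edge with probability $1/3$. So for some perfect matching $M$, at most
$n_2/3$ of the subdividing vertices lie on edges of $M$. Delete from $G$ the edges of
the paths that correspond to $M$. What remains is an admissible even cover.
\end{proof}

Fix an admissible even cover $F$ with the fewest components. An {\em $F$-path} is a
path of $G$ formed by taking spanning paths of one or more distinct components of $F$
and linking them end to end by edges of $G$. Here a spanning path of a cycle is that
cycle minus one edge. Let $P_1$ be a longest $F$-path, let $P_2$ be a longest $F$-path
disjoint from $P_1$, and continue in this way, each time avoiding all earlier paths.
We obtain a path cover $P_1,\ldots,P_m$ of $G$.

\begin{lem}\label{ends}
Let $Q$ be an $F$-path with $V(Q)=V(P_j)$.
\begin{enumerate}[(1)]
\item No endpoint of $Q$ has a neighbor on a path $P_k$ with $k>j$.
\item If $Q$ covers at least two cycles of $F$, then its endpoints are nonadjacent.
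\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise we could extend $Q$ to that neighbor and then through its component of
$F$, contrary to the choice of $P_j$.

(2) Otherwise $Q$ closes into a cycle. Using this cycle in place of the components
that $Q$ covers gives an admissible even cover with fewer components.
\end{proof}

\section{Weights on the greedy paths}\label{counting}

Give weight $1$ to each edge of $G$ outside $F$. Give each vertex of degree $2$ in $G$
weight $1$ if it lies on a cycle of $F$, and weight $3$ if it is isolated in $F$.
Suppose that $F$ has $s\le n_2/3$ isolated vertices. Then $n_3/2+s$ edges lie outside
$F$, so the total weight is
\begin{equation}\label{total}
\Big(\frac{n_3}{2}+s\Big)+(n_2-s)+3s=\frac{n_3}{2}+n_2+3s\le\frac{f(G)}{2}.
\end{equation}

\begin{quote}
{\bf Rule:} A vertex gives its weight to the path $P_j$ that contains it. An edge gives
its weight to the last path $P_j$ that contains one of its ends.
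\end{quote}

Let $w(P_j)$ be the weight that $P_j$ receives.

\begin{lem}\label{main-lemma}
We have $w(P_j)\ge 5$ for every $j$.
\end{lem}

\begin{proof}
Write $P=P_j$. For a vertex $v$ on a cycle of $F$, let $t(v)$ be $v$ itself if $v$ has
degree $2$ in $G$, and otherwise the edge at $v$ outside $F$. Then $t(v)$ has weight
$1$, and for $u\ne v$ we have $t(u)=t(v)$ only if $uv$ is an edge outside $F$. By
Lemma~\ref{ends}(1), $P$ receives the weight of $t(v)$ whenever $v$ is an endpoint of
an $F$-path with vertex set $V(P)$.

\smallskip
{\bf Case 1.} $P$ contains an isolated vertex $z$ of $F$. If $z$ is internal on $P$,
then both edges at $z$ lie on $P$. If $z$ is an endpoint, then it has no neighbor on a
later path. Either way $P$ receives $3$ from $z$ and $1$ from each of the two edges at
$z$.

\smallskip
{\bf Case 2.} $V(P)$ is the vertex set of one cycle $C$ of $F$. Let $C$ have length
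$\ell$ and $c$ chords. Every vertex of $C$ is an endpoint of a spanning path of $C$, so
$w(P)\ge\ell-c$. If $c=0$, this is at least $5$ by the girth. If $c\ge 1$, then the
girth gives $\ell\ge 8$. Some edge leaves $C$, because $G$ is connected and not
hamiltonian, so $2c<\ell$. Hence $\ell-c>\ell/2\ge 4$.

\smallskip
{\bf Case 3.} $P$ covers at least two cycles of $F$ and no isolated vertex. Let $P$
leave its first cycle $C$ at $u$ and enter its last cycle $C'$ at $u'$. Let $x_1,x_2$
be the neighbors of $u$ on $C$, and let $y_1,y_2$ be those of $u'$ on $C'$. We may
traverse each of $C$ and $C'$ in either direction. So for all $a,b\in\{1,2\}$, some
$F$-path with vertex set $V(P)$ has endpoints $x_a$ and $y_b$. Thus $P$ receives the
weights of
\[ t(x_1),\quad t(x_2),\quad t(y_1),\quad t(y_2),\quad t(u), \]
the last being the edge of $P$ that leaves $C$. These five are distinct. Indeed,
$x_1x_2,y_1y_2\notin E(G)$ because $G$ has no triangle, and $x_ay_b\notin E(G)$ by
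Lemma~\ref{ends}(2). Finally, the other end of $t(u)$ is either $u'$ or a vertex
outside $C\cup C'$, so it is none of $x_1,x_2,y_1,y_2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{subcubic} and~\ref{main}]
If Theorem~\ref{subcubic} fails, then by Lemma~\ref{girth} it has a counterexample $G$
of girth at least $5$. Lemma~\ref{main-lemma} and~\eqref{total} give
\[ 5p(G)\le 5m\le\sum_{j=1}^m w(P_j)\le \frac{f(G)}{2}, \]
a contradiction. This proves Theorem~\ref{subcubic}. A $3$-regular graph $G$ on
$n\ge 10$ vertices has $\max\{1,f(G)/10\}=n/10$, so Theorem~\ref{main} follows.
\end{proof}

\end{document}
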